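# On the Sign of the Gravitational Coupling and the Absence of Nonminimally Coupled Scalar Hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study black holes coupled to a scalar field $\varphi$ through a term $F(\varphi)\hat S$, where $\hat S$ is the scalar curvature, in the presence of a potential $U\ge 0$. General no-hair theorems for these theories pass to the Einstein frame, and hence need $F(\varphi)>0$. We show that this inequality follows from the field equations as soon as it holds at infinity. We do so for static spherical black holes, possibly charged or extremal, for static black holes without symmetry, and for rotating charged black holes. We deduce that a static spherical black hole carries no neutral scalar hair, whatever the coupling function and the non-negative potential. For $F=1-\xi\varphi^2$ this settles the range $0<\xi<\frac12$ left open by Mayo and Bekenstein. Outside spherical symmetry, we exclude hair for every $\xi\ge0$ and every potential with $sU'(s)\geq 0$.

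## 1. Introduction

### 1.1. Mathematical Setting and Main Results

Let $(\hat M,\hat g)$ be a four-dimensional space-time, and let $N$ be a manifold endowed with a symmetric $2$-tensor $h$ and two smooth functions $F$ and $U$. A map $\varphi:\hat M\to N$ and a source-free Maxwell field $\omega$ are coupled to gravity by the equation

$$
F\Big(\widehat{\mathrm{Ric}}-\tfrac12\hat S\hat g\Big)=\widehat{\mathrm{Hess}}\,F-(\Box F)\hat g+\varphi^*h-\Big(\tfrac12|d\varphi|^2+U\Big)\hat g+T. \tag{1.1}
$$

Here $F$ and $U$ stand for $F(\varphi)$ and $U(\varphi)$, $|d\varphi|^2=\mathrm{tr}_{\hat g}\,\varphi^*h$, and $T$ is the trace-free stress-energy tensor of $\omega$. The model case is the *nonminimally coupled real field*

$$
N=\mathbb R,\qquad h=ds^2,\qquad F(s)=1-\xi s^2,\qquad \Box\varphi=U'(\varphi)+\xi\hat S\varphi . \tag{1.2}
$$

For $\xi=0$, static spherical black holes have no scalar hair when $U\ge0$, by results of Heusler [10], Bekenstein [4] and Sudarsky [18]. Saa [16] carried this over to $\xi\neq0$ by a conformal change of metric, under restrictions on the range of $\varphi$. Mayo and Bekenstein [14] treated an arbitrary $U\geq0$ and charged black holes for $\xi<0$ and for $\xi\ge\frac12$; see also [5, §1.5]. The range $0<\xi<\frac12$, which contains the conformal value $\frac16$, was left open.

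Further results concern particular potentials: see Ayón-Beato [1] for the quartic one, Hod [11, 12] for massless and massive fields around neutral spherical black holes, and Winstanley [19]. To our knowledge, the problem for a general $U\ge0$ has remained unsolved. The difficulty is that, for $\xi>0$, the function $F(\varphi)$ might vanish outside the horizon.

We need the following

**Definition 1.1.** A *static spherical black hole* is a solution of (1.1), with $\omega$ spherically symmetric, of the form

$$
\hat g=-A(x)\,dt^2+\frac{dx^2}{A(x)}+r(x)^2g_{\mathbb S^2},\qquad \varphi=\varphi(x),
$$

such that

- $A$, $r$ and $\varphi$ are smooth on $[x_0,\infty)$, and $r>0$;
- $A(x_0)=0$ and $A>0$ on $(x_0,\infty)$;
- as $x\to\infty$, we have $r/x\to1$ and $\varphi\to\varphi_\infty\in N$, with $F(\varphi_\infty)>0$ and $U(\varphi_\infty)=0$.

The horizon $x=x_0$ may be degenerate, and $r$ need not be monotone. The energy density and the radial and tangential pressures of the Maxwell field are $e^2/r^4$, $-e^2/r^4$ and $e^2/r^4$. The constant $e$ accounts for both the electric and the magnetic charge, and it may be zero.

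Our first result is

**Theorem 1.2.** *Assume that $U\ge0$ and that*

$$
Fh+\tfrac32\,dF\otimes dF\quad\text{is positive definite on }\{F>0\}. \tag{1.3}
$$

*Then, for every static spherical black hole, $\varphi$ is constant and $\hat g$ is a Reissner–Nordström metric.*

Condition (1.3) concerns the theory, not the solution, and it holds whenever $h$ is Riemannian. We thus obtain

**Corollary 1.3.** *Consider the model (1.2) with any $\xi\in\mathbb R$ and any smooth $U\ge0$. Every static spherical black hole, neutral or charged, has constant scalar field.*

**Remark 1.4.** Theorem 1.2 also covers $f(\hat S)$ gravity with $f(0)=0$, $f'(0)>0$ and $f''>0$, for solutions whose scalar curvature tends to zero at infinity. One takes $\varphi=\hat S$, $h=0$, $F=f'$ and $U(s)=\frac12\big(sf'(s)-f(s)\big)\geq0$. No assumption on the sign of $f'$ along the solution is needed.

The new step in the proof is the inequality $F(\varphi)>0$. It persists without spherical symmetry, in the two following settings.

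**Definition 1.5.** A *static exterior* is a solution of (1.1) with $\omega=0$ and $\hat g=-u^2dt^2+g$, where

- $(M,g)$ is a connected, non-compact Riemannian $3$-manifold with compact, possibly empty, boundary;
- $u$ and $\varphi$ are smooth on $M$;
- $u>0$ on $\mathrm{int}(M)$, while $u=0$ and $du\ne0$ on $\partial M$.

**Definition 1.6.** A *circular exterior* is a solution of (1.1) on $\mathbb R\times\mathbb S^1\times\mathrm{int}(Q)$ with $\hat g=\gamma_{AB}\,dy^Ady^B+q$, where

- $(Q,q)$ is a connected, non-compact Riemannian surface with corners;
- $y^1,y^2$ are the coordinates on $\mathbb R\times\mathbb S^1$, and the Lorentzian matrix $\gamma$ depends only on the point of $Q$;
- $\varphi$ and $\rho=\sqrt{-\det\gamma}$ are smooth on $Q$, with $\rho>0$ on $\mathrm{int}(Q)$ and $\rho=0$ on $\partial Q$;
- $\omega$ has only mixed components, with one index along the orbits and one along $Q$.

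This is the usual form of a stationary axisymmetric black hole with non-degenerate horizons (see [8, 9]). The boundary $\partial Q$ consists of the axis and the horizons.

**Theorem 1.7.** *Let $U\ge0$, and let $h$ be arbitrary. Consider a static or a circular exterior such that $F(\varphi)>0$ outside a compact subset of $M$, respectively of $Q$.*

*i) In the static case, $F(\varphi)>0$ on all of $M$, horizons included.*

*ii) In the circular case, $F(\varphi)>0$ on $\mathrm{int}(Q)$ and at every smooth point of $\partial Q$ where $d\rho\neq0$.*

Arguments that work in the Einstein frame, such as that of Sotiriou and Faraoni [17], presuppose this inequality. We record one consequence, which applies for instance to $U=\frac12m^2s^2+\lambda s^4$ with $\lambda\ge0$.

**Theorem 1.8.** *Consider the model (1.2) with $\xi\ge0$, $U(0)=0$ and $sU'(s)\ge0$ for all $s$. In a static or circular exterior on which $\varphi\to0$ at infinity, $\varphi\equiv0$.*

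Such an exterior therefore solves the vacuum or the Einstein–Maxwell equations. Under the usual asymptotic and regularity assumptions, the classical uniqueness theorems [9] then apply. They give the Schwarzschild solution for static black holes, and the Kerr–Newman solution for circular ones with connected horizon.

We stress that arbitrary potentials $U\geq0$ are covered by Theorems 1.2 and 1.7, but not by Theorem 1.8. Electrically charged scalar fields are not considered here.

### 1.2. Physical Background

The function $1/F(\varphi)$ plays the role of Newton's constant. Where $F>0$, the metric $F\hat g$ solves the Einstein equations with a minimally coupled field. This metric degenerates at a zero of $F$, but $\hat g$ and $\varphi$ may well remain smooth there, so a zero cannot be dismissed as a singularity.

An explicit example is the solution of Bocharova, Bronnikov and Melnikov [7] and of Bekenstein [6]. It has $\xi=\frac16$, $U=0$, $\omega=0$ and

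$$
r=x,\qquad A=\Big(1-\frac{\mathfrak m}{r}\Big)^2,\qquad \varphi=\frac{\sqrt6\,\mathfrak m}{r-\mathfrak m},\qquad FA=1-\frac{2\mathfrak m}{r}.
$$

Here $F$ changes sign at $r=2\mathfrak m$, outside the horizon $r=\mathfrak m$, and all the fields are analytic there. The scalar field diverges at the horizon, so the regularity of $\varphi$ cannot be dropped from our statements. Similarly, the wormholes of Barceló and Visser [2] show that positivity of $F$ at one end does not suffice when there are two ends.

Our approach is to avoid dividing by $F$. The squared lapse, the squared area radius and the area element of the Killing orbits in the Einstein frame are $Fu^2$, $Fr^2$ and $F\rho$. These three functions are smooth across $\{F=0\}$, and each is a supersolution of a linear elliptic equation whose coefficients depend only on $\hat g$.

## 2. Preliminaries

### 2.1. Deduction of the Reduced Equations

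Taking the trace of (1.1) we get

$$
F\hat S=3\Box F+|d\varphi|^2+4U, \tag{2.1}
$$

so that (1.1) is equivalent to

$$
F\,\widehat{\mathrm{Ric}}=\widehat{\mathrm{Hess}}\,F+\tfrac12(\Box F)\hat g+\varphi^*h+U\hat g+T. \tag{2.2}
$$

We evaluate (2.2) in directions along which $\varphi$ is constant, so that $\varphi^*h$ drops out.

**Lemma 2.1.** *The following identities hold, whatever the sign of $F$.*

*i) If $\hat g=-u^2dt^2+g$, $\varphi$ is independent of $t$, and $e_0=u^{-1}\partial_t$, then on $\{u>0\}$*

$$
\operatorname{div}\big(u^{-1}\nabla(Fu^2)\big)=2u\,\big(T(e_0,e_0)-U\big). \tag{2.3}
$$

*ii) For a static spherical black hole, the function $C=Fr^2$ satisfies*

$$
(AC')'-\frac{2}{r^2}\,C=-2r^2U-\frac{2e^2}{r^2}, \tag{2.4}
$$

*and moreover*

$$
\big(r^2(FA)'\big)'=-2r^2U+\frac{2e^2}{r^2}. \tag{2.5}
$$

*iii) For a circular exterior,*

$$
\Delta_q(F\rho)=-2U\rho. \tag{2.6}
$$

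*Proof.* i) The warped product formulas give

$$
\widehat{\mathrm{Ric}}(e_0,e_0)=\frac{\Delta u}{u},\qquad
\widehat{\mathrm{Hess}}\,F(e_0,e_0)=-\frac{g(\nabla u,\nabla F)}{u},\qquad
\Box F=\Delta F+\frac{g(\nabla u,\nabla F)}{u}.
$$

Inserting them into (2.2), we obtain

$$
2F\Delta u+3g(\nabla u,\nabla F)+u\Delta F=2u\,\big(T(e_0,e_0)-U\big).
$$

The left-hand side is $\operatorname{div}(2F\nabla u+u\nabla F)$, and (2.3) follows.

ii) Let $v$ be a unit vector tangent to the spheres. Then

$$
\widehat{\mathrm{Ric}}(v,v)=\frac{1-(Arr')'}{r^2},\qquad
\widehat{\mathrm{Hess}}\,F(v,v)=\frac{Ar'F'}{r},\qquad
\Box F=\frac{(r^2AF')'}{r^2},
$$

where primes denote derivatives in $x$. Since $T(v,v)=e^2/r^4$, equation (2.2) yields

$$
F-(AFrr')'-\tfrac12(r^2AF')'=r^2U+\frac{e^2}{r^2},
$$

which is (2.4). Equation (2.5) is (2.3) with $u^2=A$. Both extend to $x=x_0$ by continuity.

iii) We take the trace of (2.2) over the orbits. We have

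$$
\gamma^{AB}\widehat{\mathrm{Ric}}_{AB}=-\frac{\Delta_q\rho}{\rho},\qquad
\gamma^{AB}(\widehat{\mathrm{Hess}}\,F)_{AB}=\frac{q(\nabla\rho,\nabla F)}{\rho},\qquad
\Box F=\Delta_qF+\frac{q(\nabla\rho,\nabla F)}{\rho}.
$$

Since $\omega$ has only mixed components $\omega_{aA}$,

$$
\gamma^{AB}T_{AB}=\omega_{aA}\omega^{aA}-\tfrac24\cdot2\,\omega_{aA}\omega^{aA}=0 .
$$

Hence $-F\Delta_q\rho=2q(\nabla\rho,\nabla F)+\rho\Delta_qF+2U\rho$, that is, (2.6). ∎

**Remark 2.2.** For $F\equiv1$ and $U\equiv0$, (2.6) is the classical harmonicity of $\rho$ (see [8]).

### 2.2. The Einstein Frame

Where $F>0$, set

$$
\tilde g=F\hat g,\qquad \tilde h=\frac{h}{F}+\frac32\,\frac{dF\otimes dF}{F^2},\qquad \tilde U=\frac{U}{F^2}.
$$

The Einstein tensors $\tilde G$ of $\tilde g$ and $\hat G$ of $\hat g$ are related by

$$
\tilde G=\hat G-\frac{\widehat{\mathrm{Hess}}\,F-(\Box F)\hat g}{F}+\frac{3}{2F^2}\Big(dF\otimes dF-\tfrac12|dF|^2\hat g\Big).
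$$

Thus (1.1) becomes

$$
\tilde G=\varphi^*\tilde h-\Big(\tfrac12\mathrm{tr}_{\tilde g}\,\varphi^*\tilde h+\tilde U\Big)\tilde g+\tilde T, \tag{2.7}
$$

where $\tilde T=T/F$ is the stress-energy tensor of $\omega$ with respect to $\tilde g$. Maxwell's equations are conformally invariant, so $\tilde T$ is divergence-free. Condition (1.3) says that $\tilde h$ is Riemannian.

## 3. On the Sign of $F$

### 3.1. The Spherical Case

**Proposition 3.1.** *Let $U\ge0$. For every static spherical black hole, $F(\varphi)>0$ on $[x_0,\infty)$.*

*Proof.* By (2.4),

$$
(AC')'\le\frac{2}{r^2}\,C, \tag{3.1}
$$

and $C>0$ for large $x$. We proceed in three steps.

**Step 1.** We show that $C\ge0$. If not, $C$ attains a negative minimum at some $x_1\geq x_0$. In either case $(AC')(x_1)=0$: for $x_1>x_0$ because $C'(x_1)=0$, and for $x_1=x_0$ because $A(x_0)=0$. By (3.1), $(AC')'<0$ near $x_1$. Hence $C'<0$ immediately to the right of $x_1$, which contradicts minimality.

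**Step 2.** On $(x_0,\infty)$ we have $A>0$. The strong maximum principle, applied to the non-negative supersolution $C$ of (3.1), gives $C>0$ there.

**Step 3.** Suppose that $C(x_0)=0$.

Assume first that $A'(x_0)>0$, and let $C^*(x)=\max_{[x_0,x]}C$. Integrating (3.1), we find $AC'\le c_1(x-x_0)C^*$ near $x_0$, while $A\ge c_2(x-x_0)$ there. So $C'\le c_3C^*$, and therefore $C^*(x)\le c_3(x-x_0)C^*(x)$. This forces $C\equiv0$ near $x_0$, against Step 2.

Assume now that $A'(x_0)=0$. The left-hand side of (2.4) then vanishes at $x_0$, and since $U\geq0$ we deduce $e=0$. By (2.5), $r^2(FA)'$ is non-increasing, and it vanishes at $x_0$. As $(FA)(x_0)=0$, we get $FA\le0$ on $[x_0,\infty)$, again against Step 2. ∎

**Remark 3.2.** Suppose the Maxwell field is replaced by any static spherical matter, with energy density $\mu$ and radial pressure $p$. The right-hand side of (2.4) then becomes $-r^2(2U+\mu-p)$. For a non-degenerate horizon, Proposition 3.1 therefore holds as soon as $\mu\geq p$, and in particular under the Dominant Energy Condition.

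### 3.2. The Static and Circular Cases

We shall use the following form of the minimum principle.

**Lemma 3.3.** *Let $X$ be a connected, non-compact Riemannian manifold, possibly with boundary and corners, and let $a$ be a positive smooth function on $\mathrm{int}(X)$. Let $W$ be continuous on $X$ and smooth on $\mathrm{int}(X)$. Assume that*

- *$\operatorname{div}(a\nabla W)\le0$ on $\mathrm{int}(X)$;*
- *$W=0$ on $\partial X$;*
- *$W>0$ at all interior points outside some compact set.*

*Then $W>0$ on $\mathrm{int}(X)$.*

*Proof.* Suppose that $W\le0$ at an interior point. Then $W$ attains a non-positive global minimum at an interior point, and by the strong maximum principle it is constant. This contradicts the last assumption. ∎

*Proof (of Theorem 1.7).* i) Set $Lf=\operatorname{div}(u^{-1}\nabla f)$ and $W=Fu^2$. By (2.3), $LW=-2uU\le0$. Lemma 3.3 gives $F>0$ on $\mathrm{int}(M)$.

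The operator $L$ is singular on $\partial M$, so we use an explicit barrier there. Choose a compact collar $\mathcal C$ of $\partial M$ on which $|\nabla u|\ge c>0$. For $k>0$ we have

$$
L\big(u^2\exp(ku)\big)=\exp(ku)\Big[(2+ku)\Delta u+k(3+ku)|\nabla u|^2\Big].
$$

This is non-negative on $\mathcal C$ once $kc^2\ge\max_{\mathcal C}|\Delta u|$. Since $W>0$ on the inner boundary of $\mathcal C$, there is $\varepsilon>0$ such that $W\ge\varepsilon u^2\exp(ku)$ there. Both sides vanish on $\partial M$, so by the maximum principle the inequality holds on $\mathcal C$. Dividing by $u^2$ and using continuity, we get $F\ge\varepsilon$ on $\mathcal C$.

ii) By (2.6), $W=F\rho$ is superharmonic on $(Q,q)$, and Lemma 3.3 gives $F>0$ on $\mathrm{int}(Q)$. At a smooth point of $\partial Q$ with inward unit normal $\nu$, Hopf's lemma gives

$$
0<\partial_\nu W=F\,\partial_\nu\rho .
$$

Since $\partial_\nu\rho\geq 0$, it follows that $F>0$ at that point. ∎

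## 4. Non-Existence Results

### 4.1. Spherical Black Holes

Once Proposition 3.1 is available, Theorem 1.2 reduces to the minimally coupled case. We give the argument in full, since we allow several fields, degenerate horizons and weak decay. The monotone quantity below goes back to Sudarsky [18]; the charged, minimally coupled case with one field is due to Mayo and Bekenstein [14].

*Proof (of Theorem 1.2).* **Step 1.** By Proposition 3.1 we can pass to the Einstein frame on all of $[x_0,\infty)$. Set

$$
d\tilde x=F\,dx,\qquad \tilde A=FA,\qquad \tilde r=\sqrt F\,r .
$$

Then $\tilde g$ has the form required in Definition 1.1, with coefficients that are smooth up to the horizon. Moreover $\tilde r/\tilde x\to c:=F(\varphi_\infty)^{-1/2}>0$, $\tilde U\ge0$, and $\tilde U\to0$ at infinity.

For the rest of the proof we drop the tildes and set

$$
w=h(\varphi',\varphi')\ge0,\qquad E=\tfrac12Aw-U .
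$$

By (1.3), $w$ vanishes only where $\varphi'=0$.

The radial null component and the $xx$ component of (2.7) read

$$
r''=-\tfrac12rw,\qquad A'rr'+A(r')^2=1+r^2E-\frac{e^2}{r^2}. \tag{4.1}
$$

The scalar part of the right-hand side of (2.7) is divergence-free, because the other two tensors in that equation are. Its radial pressure is $E$. Its energy density is $Aw-E$, and its tangential pressure is $E-Aw$. The conservation law therefore reads

$$
E'=-w\Big(\frac{A'}{2}+\frac{2Ar'}{r}\Big). \tag{4.2}
$$

**Step 2.** By (4.1), $r$ is concave. Since $r/x\to c$, we have $r'\ge c>0$ everywhere. Evaluating the second equation of (4.1) at the horizon, where $A=0$ and $A'\ge0$, we obtain

$$
1-\frac{e^2}{r^2}=A'rr'+r^2U\ge0\qquad\text{at the horizon}.
$$

As $r$ is increasing, $1-e^2/r^2\geq0$ everywhere.

**Step 3.** Using (4.1) and (4.2), we compute

$$
\Big(\frac{E}{r'}\Big)'=-\frac{w}{2r(r')^2}\Big[A'rr'+4A(r')^2-r^2E\Big]
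=-\frac{w}{2r(r')^2}\Big[1-\frac{e^2}{r^2}+3A(r')^2\Big]. \tag{4.3}
$$

By Step 2, the last bracket is positive outside the horizon, so $E/r'$ is non-increasing. At the horizon, $E/r'=-U/r'\le0$. On the other hand, $E/r'\ge-U/c$, and the right-hand side tends to zero at infinity.

Hence $E\equiv0$, and (4.3) gives $w\equiv0$. Thus $\varphi\equiv\varphi_\infty$ and $U(\varphi)\equiv0$. The conformal factor is constant, so $\hat g$ solves the Einstein–Maxwell equations. Since $r$ is affine and non-constant, the second equation of (4.1) integrates to the Reissner–Nordström solution. ∎

### 4.2. Black Holes without Spherical Symmetry

We combine Theorem 1.7 with an integral identity in the manner of Bekenstein [3] and Hawking [13]; compare [17].

*Proof (of Theorem 1.8).* The assumptions imply that $U\ge0$ and that $F(\varphi)>0$ outside a compact set. By Theorem 1.7 and continuity, $\varphi$ takes values in the interval

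$$
I=\{s\in\mathbb R:\ \xi s^2\le1\}.
$$

Define

$$
K(s)=F(s)+\tfrac32F'(s)^2=1-\xi s^2+6\xi^2s^2,\qquad \Phi(s)=F(s)U'(s)+4\xi sU(s).
$$

On $I$ we have $K>0$ and $s\Phi(s)\ge0$.

We multiply the scalar equation in (1.2) by $F$ and eliminate $F\hat S$ by means of (2.1). This gives

$$
K(\varphi)\,\Box\varphi+\tfrac12K'(\varphi)\,|d\varphi|^2=\Phi(\varphi).
$$

Hence the smooth function $\chi=\int_0^\varphi\sqrt{K(s)}\,ds$ satisfies $\Box\chi=\Phi(\varphi)/\sqrt{K(\varphi)}$. Since $\chi$ has the sign of $\varphi$, we have $\chi\,\Box\chi\ge0$.

Let $(X,a)$ be $(M,u)$ in the static case and $(Q,\rho)$ in the circular case. Then $\Box\chi=a^{-1}\operatorname{div}(a\nabla\chi)$, and $a=0$ on $\partial X$.

Fix $\delta>0$. Since $\chi\to0$ at infinity, $\eta=(\chi-\delta)_+$ is Lipschitz and compactly supported in $X$. The divergence theorem, whose boundary term vanishes with $a$, yields

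$$
0\le\int_X\eta\,\operatorname{div}(a\nabla\chi)=-\int_Xa\,|\nabla\eta|^2 .
$$

So $\eta$ is constant, and being compactly supported it is zero. Letting $\delta\to0$, we obtain $\chi\le0$. The same argument applied to $-\chi$ gives $\chi\equiv0$, that is, $\varphi\equiv0$. ∎

For a general account of scalar hair and of the known ways of evading no-hair theorems, we refer to [15].
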